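# Structure and parameter learning of Ising models at the cost of a minimum cut

Claude

*Autonomous unpublished manuscript*

**One Sentence Summary:** An Ising model can be reconstructed in polynomial time from a number of samples governed by the cuts that separate its spins, which can be far lighter than its largest local field.

**Abstract.** The standard guarantees for the inverse Ising problem grow exponentially with the total coupling strength $\gamma$ at the most strongly coupled spin. We show that $\gamma$ can be replaced by a bound $\kappa\le\gamma$ on the weight of a cut needed to separate any two spins. Our method, Cut Screening, applies Interaction Screening to blocks of spins that it discovers from the data. It runs in polynomial time and recovers the graph from order $e^{4\kappa}\alpha^{-2}\ln N$ samples, where $N$ is the number of spins and $\alpha$ is the weakest coupling. The prefactor is polynomial in $\kappa$, the cut size and the degree, and a lower bound matches the result up to this prefactor. A second variant needs order $e^{6\kappa}\alpha^{-4}\ln (N/\alpha)$ samples with no dependence on the degree at all. Trees with arbitrarily large hubs and bounded-degree graphs at any temperature thus belong to one efficiently learnable class.

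## Introduction

An Ising model on $N$ spins $\sigma_i\in\{-1,+1\}$ is the distribution

$$P(\sigma)\propto\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_iH_i\sigma_i\Big).$$

Its graph consists of the pairs with $J_{ij}\neq0$. The inverse Ising problem is to recover this graph and the parameters from $M$ independent samples. We assume that the nonzero couplings have magnitudes in $[\alpha,\beta]$. We write $d$ for the maximum degree and $\gamma=\beta d+\max_i|H_i|$.

Santhanam and Wainwright [1] showed that the worst-case number of samples grows as $e^{c\gamma}\ln N$ with $1\le c\le4$. Their upper bound uses an exhaustive search. Efficient methods began with pseudo-likelihood under incoherence conditions [2] and a greedy method for arbitrary bounded-degree models [3]. Interaction Screening [4] then achieved a singly exponential bound. Lokhov, Vuffray, Misra and Chertkov [5] give the exponents $6\gamma$, $8\gamma$ and $10\gamma$ for the estimators RISE, RPLE and logRISE, in zero field and with prefactors polynomial in $d$.

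Later work replaced the degree bound by a bound on the $\ell_1$ width $\max_i(\sum_j|J_{ij}|+|H_i|)$ [6–8], and reduced the order of the moments that must be observed [9]. All these bounds are exponential in the width. To our knowledge, no published polynomial-time guarantee has an exponent below $6\gamma$. Random spin glasses of large width can be learned from polynomially many samples by using their randomness [10, 11].

A large local field does not by itself make a model hard. The Chow–Liu algorithm learns a zero-field tree from $O(e^{2\beta}\alpha^{-2}\ln N)$ samples whatever its degree [12, 13], but it must be told that the graph is a tree. Graphs with a few hubs were treated in [14] under incoherence-type conditions. Conditional independence tests handle graphs with small vertex separators, in time $N^{O(s)}$ for separators of size $s$ [15, 16]. The closest structural result is that of Korhonen, Fomin and Parviainen [17]: given a perfect independence oracle, the necessary size of a test is the maximum pairwise vertex connectivity. In the other direction, many short disjoint paths between two spins make learning hard [18].

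In what follows we prove that edge connectivity controls the sample complexity of an efficient algorithm. No assumption is made on signs, correlation decay or treewidth, and the exponent of the polynomial running time is an absolute constant.

## Results

### Cuts in place of neighborhoods

We treat fields as couplings $J_{0i}=H_i$ to a ghost vertex $0$, and put $V=\{0,\dots,N\}$. Let $E_0$ be a set of ghost pairs given to the algorithm. The edge set $E$ consists of $E_0$ and all pairs with $J_e\ne0$. We require $|J_e|\ge\alpha$ on $E\setminus E_0$. Taking $E_0$ to contain every ghost pair allows arbitrary fields. For $A\subset V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$.

We call the model **$(\kappa,k)$-separable** if, for any two vertices of $V$, some set $A$ contains exactly one of them and satisfies

$$\sum_{e\in\partial A}|J_e|\le\kappa,\qquad|\partial A|\le k .$$

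Taking $A$ to be a single spin shows that every model is $(\gamma,d+1)$-separable. Often $\kappa$ is much smaller than $\gamma$. In zero field:

- A forest of any degree is $(\beta,1)$-separable.
- A graph of degree $d_0$, with one extra spin joined to all the others, is $(\beta(d_0+1),d_0+1)$-separable.
- By Menger's theorem, any graph with at most $k$ edge-disjoint paths between every two vertices is $(\beta k,k)$-separable.

Our main result is the Theorem of Section S1. It gives exact recovery with probability $1-\epsilon$ from the following numbers of samples.

| Method | Sufficient number of samples |
|---|---|
| RISE [4, 5] | $\mathrm{poly}(d)\,e^{6\gamma}\,\alpha^{-2}\ln(N/\epsilon)$ |
| Cut Screening, variant I | $\mathrm{poly}(k,\kappa,d)\,e^{4\kappa}\,\alpha^{-2}\ln(N/\epsilon)$ |
| Cut Screening, variant II | $\mathrm{poly}(k,\kappa)\,e^{6\kappa}\,\alpha^{-4}\ln(N/\alpha\epsilon)$ |

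On a zero-field tree of degree $d$, for example, $e^{6\beta d}$ becomes $e^{4\beta}$ in variant I. Variant II applies even when $d$ and $\gamma$ are of order $N$.

### Cut Screening method

A hub almost never flips against its neighbors, so a regression at the hub sees very little. The hub can nevertheless flip together with the spins that follow it, at an energy cost determined by the cut around that block. We therefore screen the interactions across the boundary of a block $A$.

For a fixed flip, the resulting objective is of the minimum probability flow type [19], and for $A=\{u\}$ it is the objective of [4]. The work lies in three further problems.

First, the blocks are unknown. We find them by minimum-cut computations in the part of the graph already reconstructed.

Second, a hub can be imitated almost perfectly by an average of its followers, so the restricted eigenvalue bounds used in [4, 5] are not available in terms of $\kappa$. We remove candidate neighbors one at a time. For each test, a linear program reweights the samples so that the candidate is uncorrelated with the remaining ones. A Gomory–Hu tree of the true graph shows that suitable weights exist until few candidates remain. Balancing weights and the one-step correction in our test are ideas from high-dimensional inference [20–22]. A different peeling procedure for ill-conditioned regression appears in [23].

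Third, a proposed block may have a heavy boundary that has not yet been seen. The procedure is built so that it then either fails openly or still gives a correct answer.

### Learning structure and parameters of the model

The algorithm keeps a set $U$ of unsolved vertices, initially $V$. The edges with an endpoint outside $U$ are *known*, and carry the estimated cost $\hat w_e=|\hat J_e|+1/k$. The following round is repeated until $U=\{0\}$.

1. For each $u\in U\setminus\{0\}$, use a maximum flow to find the inclusion-minimal set $A$ that minimizes the cost of the known edges of $\partial A$, subject to $A\cap U=\{u\}$.
2. Run the procedure $\mathrm{Screen}(u,A)$ of Materials and Methods. Select any $u$ for which it does not fail, and store $A_u=A$ and the output $\hat x^u$.
3. For $j\in U\setminus\{u\}$, compute $\hat J_{uj}$ by Eq. (5) below. Declare $uj$ an edge if $uj\in E_0$ or $|\hat J_{uj}|\ge\alpha/2$, and otherwise set $\hat J_{uj}=0$. Remove $u$ from $U$.

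The same samples are used in every round.

### Optimality of the scaling

Section S2 shows that order $e^{4\kappa}\alpha^{-2}\ln N$ samples are necessary, already for zero-field ferromagnets with $k=d=2$. Variant I is therefore optimal in the exponent of $\kappa$, in $\alpha$ and in $N$.

The parameter $\kappa$ is also the relevant one graph by graph. Fix any weighted graph, lower the temperature, and let $\kappa$ be the largest minimum-cut weight between two of its vertices. For every choice of signs, $e^{(4+o(1))\kappa}$ samples suffice to estimate the couplings to a fixed accuracy. For the ferromagnetic choice, $e^{(2-o(1))\kappa}$ samples are necessary. No such statement holds for $\gamma$, since $\gamma/\kappa$ can be arbitrarily large.

## Discussion

The exponential cost of learning at low temperature comes from pairs of spins that are expensive to separate. A spin of large degree contributes at most a polynomial factor in variant I, and no factor in variant II.

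Some limitations remain. The polynomial prefactors have high degree and we have not optimized them. The algorithm needs bounds on $\kappa$, $k$ and $\alpha$, and variant I also needs a bound on $d$. With no degree bound, we locate the optimal exponent only between $4\kappa$ and $6\kappa$, and the powers of $\alpha$ do not match. The results are theoretical, and we make no claim about numerical performance.

## Materials and Methods

### Cut Screening property

Append $\sigma_0=1$ to each sample and multiply it by an independent fair sign. This gives samples of the zero-field model on $V$, which we again call $P$. We write $\mathbb E$ for expectation and $\langle\cdot\rangle$ for the average over the samples.

For a pair $e=ij$ let $\phi_e=\sigma_i\sigma_j$, and for a vector $x$ indexed by pairs let $h_x=\sum_ex_e\phi_e$. A pair *crosses* $A$ if exactly one endpoint is in $A$. Its other endpoint is its *outer* endpoint. Let $J^A$ be the restriction of $J$ to $\partial A$, and put $h_A=h_{J^A}$.

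Let $\sigma^A$ be $\sigma$ with the spins in $A$ reversed. Then $L_A=P(\sigma^A)/P(\sigma)=e^{-2h_A}$, so for every function $f$,

$$\mathbb E[L_Af]=\mathbb E[f(\sigma^A)].\tag{1}$$

The two points of an orbit $o=\{\sigma,\sigma^A\}$ have conditional probabilities $e^{h_A}/(2\cosh h_A)$. Hence

$$\mathbb E[fe^{-h_A}\mid o]=0\ \text{ if } f(\sigma^A)=-f(\sigma),\qquad \mathbb E[e^{-2h_A}\mid o]=1.\tag{2}$$

These are the block versions of the screening and unit-variance identities of [4, 5].

### The screening procedure

We may assume $\alpha\le1\le\kappa$. Put $n=N+1$, $b=\kappa+2$ and $K=\lceil kb\rceil+1$. With a large absolute constant $C_0$, set

- in variant I: $D=K+d+1$ and $\Lambda=C_0D^2\ln(n/\epsilon)$;
- in variant II: $D=5K^2$ and $\Lambda=C_0D^2\ln(n/\alpha\epsilon)$.

The tolerances are

$$\rho=\sqrt{\Lambda/M},\quad\eta=e^{2b}\rho,\quad\tau=3e^{-b}\eta,\quad\Delta=250K^5e^{b+2}\rho^2,\quad\Gamma=\frac{\alpha^2e^{-2b}}{16K^3}.$$

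We use a convex loss $\ell$ that equals $e^{-z}$ plus a constant on $[-b-2,b+2]$, and an auxiliary function $\Theta$:

$$\xi(z)=e^{-z}\min\{1,e^{b+2-|z|}\},\qquad\ell(z)=\int_z^\infty\xi,\qquad\Theta(z)=e^{-z}\cosh z .$$

**Procedure $\mathrm{Screen}(u,A)$.** Let $\partial'A$ be the set of edges of $\partial A$ not incident to $u$. These edges are known. Fail if $|\partial'A|\ge K$. Let $X$ consist of $0$ and the outer endpoints of $\partial'A$. Start with the candidate set $T=V\setminus A$, and throughout let $F=\partial'A\cup\{uj:j\in T\}$.

*Elimination.* For $j\in T\setminus X$, consider the following linear constraints on sample weights $g\in\mathbb R^M$:

$$0\le g\le2e^{2b},\qquad\langle g\rangle=1,\qquad|\langle g\phi_{uj}\phi_e\rangle|\le4\eta\quad(e\in F\setminus\{uj\}).\tag{3}$$

While (3) is feasible for some untested $j$, test the smallest such $j$ as follows. Choose $g$ by a fixed deterministic rule applied to (3), and compute

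$$\bar x\in\arg\min_{x\in\mathbb R^F}\ \langle g\,\ell(h_x)\rangle+4b\tau\|x\|_1,\qquad Y=\bar x_{uj}+\langle g\phi_{uj}\Theta(h_{\bar x})\rangle.\tag{4}$$

Fail if $\|\bar x\|_1>b+1$. Remove $j$ from $T$ if $|Y|<\alpha/2$. When the loop ends, fail if $|T|>2K$. Otherwise $|F|\le3K$.

*Refit.* Let $\hat x$ minimize $S(x)=\langle\ell(h_x)\rangle$ over $x\in\mathbb R^F$ with $\|x\|_1\le b$. Fail if $S(\hat x)$ exceeds the minimum of $S$ over $\{x\in\mathbb R^F:\|x\|_1\le3K^2\}$ by more than $2\Delta$.

*Certificate (variant II only).* Fail unless $|\langle\phi_ee^{-h_{\hat x}}\rangle|\le\Gamma\langle e^{-h_{\hat x}}\rangle$ for every pair $e$ crossing $A$.

If no step fails, return $\hat x$.

**Estimation of the couplings.** Write $x|j$ for the restriction of $x$ to the pairs containing $j$. Once $u$ has been selected, put

$$\hat J_{uj}=\Big\langle\phi_{uj}\Big(h_{\hat x^u|j}-\sum_vh_{\hat x^v|j}\Big)\Big\rangle.\tag{5}$$

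The sum is over the maximal previously stored sets $A_v\subset A_u$ that are joined to $j$ by an edge.

# Supplementary Text

Section S1 proves the guarantees for Cut Screening. Section S2 proves the lower bounds, and Section S3 discusses the optimization problems.

## S1. Analysis of the Cut Screening estimator

**Theorem.** *There is an absolute constant $C$ with the following property. Let the model be $(\kappa,k)$-separable, with $0<\alpha\le1\le\kappa$ and $k\ge1$, and let $0<\epsilon\le1/2$.*

*(I) Suppose that the degree is at most $d$, where $d\ge1$, and that*

$$M\ge(2k\kappa d)^C\,e^{4\kappa}\,\alpha^{-2}\ln(N/\epsilon).$$

*Then, with probability at least $1-\epsilon$, variant I returns $E$ exactly and*

$$\max_e|\hat J_e-J_e|\le(2k\kappa d)^C\,e^{2\kappa}\sqrt{\ln(N/\epsilon)/M}.$$

*(II) For arbitrary degree, suppose that*

$$M\ge(2k\kappa)^C\,e^{6\kappa}\,\alpha^{-4}\ln(N/\alpha\epsilon).$$

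*Then, with probability at least $1-\epsilon$, variant II returns $E$ exactly and*

$$\max_e|\hat J_e-J_e|\le(2k\kappa)^Ce^{2\kappa}\sqrt{\ln(N/\alpha\epsilon)/M}.$$

*Both variants run in time polynomial in $N$ and $M$.*

From now on, $C$ denotes absolute constants that may change from line to line. For a sufficiently small absolute constant $c_0$, the hypotheses on $M$ give

$$\eta\le c_0\,\alpha D^{-8},\qquad\text{and in variant II also}\qquad e^b\rho\le c_0\,\Gamma K^{-3}.\tag{S1}$$

Give each edge the cost $w_e=|J_e|+1/k$, and write $w(A)=\sum_{e\in\partial A}w_e$. Any two vertices are separated by a cut of cost at most $\kappa+1$, and every edge has $|J_e|\le\kappa$. Call $A$ **light** if $w(A)\le b$. A light set satisfies $\|J^A\|_1\le b$, $|\partial A|\le K-1$ and $L_A\le e^{2b}$.

The proof is an induction over the rounds, with the following hypothesis.

**(H)** The edges with an endpoint outside $U$ have been identified exactly, and each satisfies $|\hat J_e-J_e|\le1/(2K)$.

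We show that Screen never fails on a light set, that a light set is always proposed, and that whatever Screen returns is accurate.

### Choice of the sets

We use the theorem of Gomory and Hu [24]. For nonnegative edge costs on $V$, there is a tree on $V$ such that deleting any tree edge $ij$ splits $V$ into the two sides of a minimum $i$–$j$ cut. Fix such a tree for $w$. However it is rooted, the subtree below any non-root vertex has cost at most $\kappa+1$.

We also use two standard properties of cut functions:

$$w(A\cap B)+w(A\cup B)\le w(A)+w(B),\qquad w(A\setminus B)+w(B\setminus A)\le w(A)+w(B).$$

**Lemma 1.** *Assume (H), and let $A$ be the set computed for $u$ in step 1 of a round.*

*(a) $A$ is connected. For at least one $u$ it is light.*

*(b) Root the tree at $u$. For $j\notin A$, let $B_j$ be the subtree of $j$ (including $j$) with the vertices of $A$ removed. Then $B_j$ is light.*

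*(c) Every stored set $A_v$ is contained in $A$ or disjoint from it. The maximal stored sets inside $A$ partition $A\setminus\{u\}$.*

*Proof.* Let $\tilde w$ equal $\hat w$ on known edges and $w$ on edges inside $U$. With $\theta=1/(2\kappa+3)$, hypothesis (H) gives $(1-\theta)w\le\tilde w\le(1+\theta)w$. Note that $\frac{1+\theta}{1-\theta}(\kappa+1)=b$. Thus, if $\tilde w(B')\le\tilde w(B)$ and $w(B)\le\kappa+1$, then $B'$ is light.

Call a set admissible if it meets $U$ exactly in $u$. Edges inside $U$ contribute equally to all admissible sets, so $A$ is also the minimal admissible minimizer of $\tilde w$.

(a) The component of $u$ in $A$ is admissible and costs no more than $A$, so it equals $A$. Now root the tree at $0$, and let $u$ be a deepest vertex of $U$. Its subtree is admissible, so the set $A$ computed for this $u$ is light.

(b) Let $B$ be the subtree of $j$. The set $A\setminus B$ is admissible, so $\tilde w(A\setminus B)\ge\tilde w(A)$. The second cut inequality gives $\tilde w(B\setminus A)\le\tilde w(B)$.

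(c) When $A_v$ was stored, every proper subset of it containing $v$ had strictly larger cost. Edges that were unknown at that time contribute equally to $A_v$ and to these subsets. The strict inequality therefore holds for the current $\tilde w$.

Suppose $v\in A$ and $A_v\not\subseteq A$. The first cut inequality gives $\tilde w(A\cup A_v)<\tilde w(A)$. Suppose instead that $v\notin A$ and $A_v\cap A\ne\emptyset$. The second gives $\tilde w(A\setminus A_v)<\tilde w(A)$. Since $A_v\cap U=\emptyset$, the cheaper set is admissible in both cases, which is a contradiction.

By induction, any two stored sets are nested or disjoint. Each $v\in A\setminus\{u\}$ lies in $A_v\subset A$, which proves the last claim. ∎

Any $T\subseteq V\setminus A$ inherits a forest structure from the tree rooted at $u$. The *children* of $j\in T$ are its proper descendants in $T$ with no other vertex of $T$ in between. On $T$ we have

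$$\mathbf 1_{\{j\}}=\mathbf 1_{B_j}-\sum_{j'\text{ child of }j}\mathbf 1_{B_{j'}}.\tag{S2}$$

At least half of the vertices of $T$ have at most one child.

### Concentration of the empirical averages

We use Bernstein's inequality in the following form. For independent centered variables $Z_m$ with $|Z_m|\le a$ and average variance at most $v$, we have $|\langle Z\rangle|\le\sqrt{2v}\,\rho+a\rho^2$ with probability at least $1-2e^{-\Lambda}$.

**Flips of light sets.** For every light $B$, including $B=\emptyset$, and all pairs $e,f$,

$$|\langle L_B\phi_e\phi_f\rangle-\mathbb E[L_B\phi_e\phi_f]|\le2\eta.\tag{S3}$$

The function $L_B$ depends only on $\partial B$, so there are at most $n^{2K+4}$ such inequalities. By Hoeffding's inequality, each fails with probability at most $2e^{-2\Lambda}$.

**Noise in the procedure.** Let $\mathcal A$ be the family of pairs $(u,A)$ such that $u\in A$, $0\notin A$, $A$ is connected, $|\partial'A|<K$ and $|\partial A|\le D$. The set $A$ is determined by $u$ and $\partial A$, so $|\mathcal A|\le n^{2D+1}$.

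Fix $(u,A)\in\mathcal A$. Define the *ideal run* of the elimination loop to be the run that never fails and removes a tested $j$ exactly when $J_{uj}=0$. The constraints (3) involve only products of two crossing pairs, which are constant on the orbits $\{\sigma,\sigma^A\}$. All weights $g$ of the ideal run, and its final set $F$, are therefore functions of the orbits of the samples.

Condition on these orbits. Write $h=h_A$ and $\iota=\mathbf 1\{|h|\le b+2\}$, and let $e$ be a crossing pair. By (2):

- $\phi_e\xi(h)$ is centered, has variance at most $1$, and is bounded by $e^{b+2}$;
- $\phi_e\iota\Theta(h)$ and $\iota(e^{-2h}-1)$ are centered, and their variances and absolute values are at most $e^{2b+4}$.

Also $\langle g^2\rangle\le2e^{2b}$. For every test $(j,g)$ of the ideal run, Bernstein's inequality gives

$$|\langle g\phi_e\xi(h)\rangle|\le\tau,\qquad|\langle g\phi_{uj}\iota\Theta(h)\rangle|\le C\eta,\qquad|\langle g\phi_{uj}\phi_e\,\iota(e^{-2h}-1)\rangle|\le C\eta.\tag{S4}$$

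Without weights, it gives

$$|\langle\phi_e\xi(h)\rangle|\le2\rho.\tag{S5}$$

Suppose that the final set satisfies $|F|\le3K$. The matrix $(\langle\phi_e\phi_f\rangle)_{e,f\in F}$ is a function of the orbits. For each vector $v$ of an orthonormal eigenbasis, with eigenvalue $\lambda$, Bernstein's inequality gives $|\langle\xi(h)h_v\rangle|\le\sqrt{2\lambda}\,\rho+\sqrt{3K}e^{b+2}\rho^2$. Expanding $y\in\mathbb R^F$ in this basis and applying Cauchy–Schwarz,

$$|\langle\xi(h)h_y\rangle|\le\sqrt{6K}\,\rho\,\langle h_y^2\rangle^{1/2}+3Ke^{b+2}\rho^2\|y\|_1.\tag{S6}$$

Over all of $\mathcal A$, these statements use at most $n^{CD}$ applications of Bernstein's inequality.

**Sparse reweightings (variant II only).** For all $x$ with at most $3K$ nonzero entries and $\|x\|_1\le b$, and all $\phi$ equal to $1$ or to some $\phi_e$,

$$|\langle\phi e^{-h_x}\rangle-\mathbb E[\phi e^{-h_x}]|\le\Gamma\,\mathbb E[e^{-h_x}].\tag{S7}$$

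For fixed $x$, the variable $\phi e^{-h_x}/\mathbb E[e^{-h_x}]$ has absolute value and second moment at most $e^{2b}$. Bernstein's inequality and (S1) give (S7) with $\Gamma/2$ in place of $\Gamma$. Apply this on a $\Gamma/16$-net in the $\ell_1$ norm. The net has at most $n^{6K}(48b/\Gamma)^{3K}\le\exp(CK^2\ln(n/\alpha))$ points. Moving to the nearest net point changes $e^{-h_x}$ pointwise by a factor within $e^{\pm\Gamma/16}$, and (S7) follows.

For large $C_0$, a union bound shows that (S3)–(S7) hold together with probability at least $1-\epsilon$. We work on this event, and the rest of the argument is deterministic.

### Analysis of the elimination

The Taylor remainder of the loss is

$$r(z,z')=\ell(z)-\ell(z')+\xi(z')(z-z')=\int_{[z,z']}|z-s|\,\ell''(s)\,ds\ge0,$$

where the integral is over the interval between $z$ and $z'$. We have $\ell''(s)=e^{-s}$ on $[-b-2,b+2]$. Hence, if either argument lies in $[-b-1,b+1]$,

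$$r(z,z')\ge\tfrac12e^{-b-2}\min\{(z-z')^2,1\}.\tag{S8}$$

**Lemma 2.** *Assume (H), and let $(u,A)\in\mathcal A$ be computed in step 1. Until it fails, the elimination coincides with the ideal run. In particular, $\partial A\subseteq F$ throughout. If $A$ is light, the elimination does not fail.*

*Proof.* Suppose that the two runs agree up to a test $(j,g)$. Then $J^A\in\mathbb R^F$. Put $y=\bar x-J^A$, $h=h_A$ and $\bar h=h_{\bar x}$. Comparing the objective (4) at $\bar x$ and at $J^A$, and using (S4),

$$0\le\langle g\,r(\bar h,h)\rangle\le\tau\|y\|_1+4b\tau\big(\|J^A\|_1-\|\bar x\|_1\big).\tag{S9}$$

If $A$ is light, this gives $\|\bar x\|_1\le b\frac{4b+1}{4b-1}<b+1$, so the test does not fail.

Now suppose only that the test does not fail. Then $|\bar h|\le b+1$ and $\|y\|_1\le D\kappa+b+1\le D^2$. By (S9), $\langle g\,r(\bar h,h)\rangle\le CD^3e^{-b}\eta$. We claim that, for every sample,

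$$\Big|\Theta(\bar h)+h_y-\iota\big[\Theta(h)-(e^{-2h}-1)h_y\big]\Big|\le CD^2e^b\,r(\bar h,h).\tag{S10}$$

If $\iota=1$, the left side is the Taylor remainder of $\Theta$, because $\Theta'(s)=-e^{-2s}$. Between $h$ and $\bar h$ we have $\Theta''(s)=2e^{-2s}\le2e^{b+2}\ell''(s)$, which proves the claim in this case.

If $\iota=0$, then $|h-\bar h|\ge1$. Integrating over the unit interval next to $\bar h$ gives $r(\bar h,h)\ge\frac12e^{-\bar h-1}\ge\frac12e^{-b-2}$. The claim follows from $\Theta(\bar h)\le e^{b+1}e^{-\bar h}$ and $|h_y|\le D^2$.

Multiply the expression inside (S10) by $g\phi_{uj}$, average, and use (S4). The result is

$$|\langle g\phi_{uj}\Theta(\bar h)\rangle+\langle g\phi_{uj}h_y\rangle|\le CD^5\eta .$$

By (3), $|\langle g\phi_{uj}h_y\rangle-y_{uj}|\le4D^2\eta$. Therefore $|Y-J_{uj}|\le CD^5\eta<\alpha/2$. Since $j\ne0$, either $J_{uj}=0$ or $|J_{uj}|\ge\alpha$. The decision thus agrees with the ideal run.

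It remains to bound the final $T$ when $A$ is light. Let $j\in T\setminus X$ have at most one child $j'$. Put $B=B_j$ and $B'=B_{j'}$, with $B'=\emptyset$ if there is no child. Both sets are light and disjoint from $A$, and on $T$ they differ only in $j$.

Any $e\in F\setminus\{uj\}$ has its outer endpoint in $T\setminus\{j\}$, because $j\notin X$. So $\phi_{uj}\phi_e$ takes opposite values at $\sigma^B$ and $\sigma^{B'}$. By (1), the function $g_0=(L_B+L_{B'})/2$ satisfies

$$0\le g_0\le e^{2b},\qquad\mathbb E[g_0]=1,\qquad\mathbb E[g_0\phi_{uj}\phi_e]=0.$$

By (S3), $g_0/\langle g_0\rangle$ is feasible for (3).

When the loop ends, every such $j$ has therefore been tested and kept, so it is a neighbor of $u$. At least half of $T$ thus lies in $X$ or is adjacent to $u$. This gives $|T|/2\le1+|\partial A|\le K$. ∎

### Analysis of the refit

Write $R(x)=\langle r(h_x,h_A)\rangle$.

**Lemma 3.** *In the setting of Lemma 2, suppose that the elimination has not failed. If $A$ is light, the refit does not fail. Whenever the refit does not fail, $y=\hat x-J^A$ satisfies*

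$$R(\hat x)\le6\Delta,\qquad\langle h_y^2\rangle^{1/2}\le CK^5e^b\rho,\qquad\|y\|_1\le6K^2.\tag{S11}$$

*Proof.* Since $\partial A\subseteq F$, we have $\|J^A\|_1\le3K\kappa\le3K^2$. Take $x\in\mathbb R^F$ with $\|x\|_1\le3K^2$, and suppose that $\|x\|_1\le b$ or that $A$ is light. Put $y=x-J^A$ and $z^2=\langle h_y^2\rangle$. Then $|h_y|\le6K^2$, so (S8) gives

$$R(x)\ge\frac{e^{-b-2}z^2}{72K^4}.\tag{S12}$$

By (S6) and the inequality of arithmetic and geometric means,

$$|\langle\xi(h_A)h_y\rangle|\le\frac{e^{-b-2}z^2}{144K^4}+(216K^5+18K^3)e^{b+2}\rho^2\le\tfrac12R(x)+\Delta.$$

Hence

$$S(x)-S(J^A)=R(x)-\langle\xi(h_A)h_y\rangle\ge\tfrac12R(x)-\Delta.$$

If $A$ is light, the minimum over the larger ball is at least $S(J^A)-\Delta$, while $S(\hat x)\le S(J^A)$. So the refit does not fail.

If the refit does not fail, then $S(\hat x)\le S(J^A)+2\Delta$. Thus $R(\hat x)\le6\Delta$, and (S12) gives the second bound. ∎

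### Analysis of the certificate

In variant I, every set that passes the initial check has $|\partial A|\le K+d+1=D$, so $(u,A)\in\mathcal A$. In variant II, the certificate plays the role of the degree bound.

**Lemma 4.** *Assume (H). In variant II, let $(u,A)$ be computed in step 1 and reach the certificate. If $A$ is light, the certificate passes. If $|\partial A|>D$, it fails.*

*Proof.* Let $A$ be light, and put $p=e^{-h_A}$ and $q=e^{-h_{\hat x}}$. Then

$$r(h_{\hat x},h_A)=q-p+p\ln(p/q)\ge(\sqrt p-\sqrt q)^2.$$

By Cauchy–Schwarz, $\langle|p-q|\rangle\le2\sqrt{\langle q\rangle R(\hat x)}+R(\hat x)$. Using $\langle q\rangle\ge e^{-b}$, (S5), (S11) and (S1), we obtain

$$\frac{|\langle\phi_eq\rangle|}{\langle q\rangle}\le2e^b\rho+2\sqrt{6e^b\Delta}+6e^b\Delta\le CK^3e^b\rho\le\Gamma.$$

Now let $|\partial A|>5K^2$. Then $u$ has $\nu>4K^2$ neighbors outside $A$, which we call outer neighbors. We make no assumption about the correctness of the elimination. We use only that $X\subseteq T$, $|T|\le2K$, $\hat x\in\mathbb R^F$ and $\|\hat x\|_1\le b$.

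Root the tree at $u$. Each branch at $u$ is light, so it contains fewer than $K$ neighbors of $u$. At least $\nu/K-2K\ge\nu/(2K)$ branches therefore contain an outer neighbor and avoid $T$. In each of them choose a deepest outer neighbor $j$.

The resulting sets $B_j$ are light and disjoint. Each is joined by edges to fewer than $K$ of the others. We can thus keep at least $\nu/(2K^2)$ of them with no edges between them.

Put $\delta=J^A-\hat x$. For a kept set $B_j$, the only pair in the support of $\delta$ that meets $B_j$ is $uj$. Moreover $\delta_{uj}=J_{uj}$, and this has magnitude at least $\alpha$ because $j\neq 0$.

For $t\in[0,1]$, let $P_t$ be the Ising model with couplings $t\delta$ on the pairs crossing $A$ and $J$ elsewhere. Under $P_t$, condition on the configuration up to flips of the kept sets. Their orientations are then independent signs, each in a field of magnitude at most $b$. Each has variance at least $1/\cosh^2b\ge e^{-2b}$. Given the conditioning, $h_\delta$ equals a constant plus $\sum_jJ_{uj}\sigma_u\sigma_j$. Hence

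$$\mathrm{Var}_t(h_\delta)\ge\frac{\nu\,\alpha^2e^{-2b}}{2K^2}.$$

The model $P_0$ is invariant under the flip of $A$, so $\mathbb E_0[h_\delta]=0$. Also $\frac{d}{dt}\mathbb E_t[h_\delta]=\mathrm{Var}_t(h_\delta)$. Therefore $\mathbb E_1[h_\delta]\ge\nu\alpha^2e^{-2b}/(2K^2)$.

Since $\|\delta\|_1\le\kappa(\nu+K)+b\le2K\nu$, some crossing pair $e$ has $|\mathbb E_1[\phi_e]|\ge4\Gamma$. But $P_1\propto Pe^{-h_{\hat x}}$. By (S7), the empirical ratio for this pair is at least $3\Gamma/(1+\Gamma)>\Gamma$, so the certificate fails. ∎

### Recovery of the couplings

**Lemma 5.** *Assume (H), and suppose that $\mathrm{Screen}(v,A)$ returns $\hat x$ for a set $A$ computed in step 1. Put $y=\hat x-J^A$. For every $j\notin A$ and every pair $f$,*

$$|\langle\phi_fh_{y|j}\rangle|\le CK^6\eta.$$

*Proof.* By Lemma 1(a) and Lemma 4, or by the degree bound in variant I, we have $(v,A)\in\mathcal A$. So $y$ is supported on $F$ and satisfies (S11). If $j\notin T$, then $y|j=0$ and there is nothing to prove.

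Otherwise, for $B$ disjoint from $A$, let $y^B$ be the restriction of $y$ to the pairs with outer endpoint in $B$. By (S2), $y|j$ is a signed sum of at most $2K$ vectors $y^B$ with $B$ light. For each of them, $h_{y^B}(\sigma)=\frac12\big(h_y(\sigma)-h_y(\sigma^B)\big)$. By (1),

$$\mathbb E[\phi_fh_{y^B}]=\tfrac12\,\mathbb E[\phi_fh_y(1\pm L_B)],$$

where the sign depends only on whether $f$ crosses $B$.

By (S3), replacing the expectations on both sides by empirical averages costs at most $4\eta\|y\|_1$. Also $\langle L_B^2\rangle\le e^{2b}\langle L_B\rangle\le2e^{2b}$. Cauchy–Schwarz and (S11) now give

$$|\langle\phi_fh_{y^B}\rangle|\le Ce^b\langle h_y^2\rangle^{1/2}+4\eta\|y\|_1\le CK^5\eta.$$

Summing over the sets $B$ proves the lemma. ∎

*Proof of the Theorem.* Hypothesis (H) holds at the start. Suppose that it has held up to the current round. By Lemma 1(a), some proposed set is light. By Lemmas 2–4, Screen does not fail on it, so the round selects a vertex $u$.

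By Lemma 1(c), the true parameters satisfy

$$h_{J^{A_u}|j}-\sum_vh_{J^{A_v}|j}=J_{uj}\phi_{uj},$$

with the same sum as in (5). This sum has fewer than $K$ terms, since each accounts for a different edge of $\partial'A_u$.

Apply Lemma 5 to $A_u$ and to each $A_v$, in the round in which it was stored. With (S1), we obtain

$$|\hat J_{uj}-J_{uj}|\le CK^7\eta\le\min\{\alpha/3,\ 1/(2K)\}.$$

This bound does not involve the errors of earlier coupling estimates, so errors do not accumulate over the rounds. The threshold $\alpha/2$ identifies the new edges correctly, and (H) is preserved.

After $N$ rounds every edge is known. The bound $CK^7\eta$ is the stated accuracy. The running time is treated in Section S3. ∎

## S2. Lower bounds on the number of samples

**Proposition.**

*(a) Let $\kappa\ge2$ and $\alpha\le1$. Suppose that an estimator recovers, with probability at least $1/2$, the graph of every $(\kappa,2)$-separable zero-field ferromagnet with degree at most $2$ and couplings at least $\alpha$. Then*

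$$M\ge\frac{e^{4\kappa}}{(e^{4\alpha}-1)^2}\Big(\tfrac12\ln\lfloor N/3\rfloor-\ln2\Big).$$

*(b) Let $J\ge0$ be any ferromagnet. Let $i,j$ be vertices such that every cut separating them has weight at least $\kappa$. Obtain $J'$ by adding $\alpha$ to $J_{ij}$. An estimator of this coupling with error less than $\alpha/2$, with probability at least $3/4$ under both $J$ and $J'$, needs*

$$M\ge2^{-N-2}\alpha^{-2}e^{2\kappa}.$$

*Proof.* (a) Let $Q$ consist of $m=\lfloor N/3\rfloor$ disjoint paths $i-l-j$, with both couplings equal to $\kappa$. Obtain $Q_s$ by adding

$$f=\alpha(\sigma_i-\sigma_l)(\sigma_j-\sigma_l)$$

to the exponent on the $s$-th path. That path becomes a triangle with couplings $\alpha,\kappa-\alpha,\kappa-\alpha$. The cuts $\{i\}$ and $\{j\}$ still have weight $\kappa$, so every $Q_s$ belongs to the class. Their graphs are distinct.

The function $f$ equals $4\alpha$ on an event of $Q$-probability $(1+e^{2\kappa})^{-2}$, and vanishes elsewhere. Hence

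$$\mathrm{KL}(Q_s\|Q)\le\chi^2(Q_s\|Q)\le\mathrm{Var}_Q(e^f)\le e^{-4\kappa}(e^{4\alpha}-1)^2.$$

By Fano's inequality, the average error probability is at least $1-(M\max_s\mathrm{KL}(Q_s\|Q)+\ln2)/\ln m$. The claim follows.

(b) Fix $\sigma_0=1$. Each configuration with $\sigma_i\ne\sigma_j$ has at most $e^{-2\kappa}$ times the weight of the all-plus configuration. So $\pi=P_J(\sigma_i\ne\sigma_j)\le2^Ne^{-2\kappa}$. Moreover,

$$\mathrm{KL}(P_J\|P_{J'})=\ln\big(1+\pi(e^{-2\alpha}-1)\big)+2\alpha\pi\le2\alpha^2\pi.$$

The estimator forces a total variation distance of at least $1/2$ between the two laws of the data. Pinsker's inequality then gives $M\cdot2\alpha^2\pi\ge1/2$. ∎

For a fixed graph, $N$, $d$ and $k$ are constants. Part (b) and part (I) of the Theorem then give the graph-by-graph statement in the Results.

## S3. On the optimization problems

The algorithm makes at most $N^2$ maximum-flow computations and at most $N^2$ calls to Screen. Each call solves $O(N^2)$ linear programs with $M$ variables, and $O(N)$ convex programs with at most $N+K$ variables.

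The penalized problem (4) may be restricted to the ball $\|x\|_1\le D^2$, which contains $J^A$ for every $(u,A)\in\mathcal A$. By (S1), all radii, Lipschitz constants and inverse tolerances are bounded by a fixed power of $M$.

We have described the convex programs as solved exactly. The proofs use their solutions only through comparisons of objective values, and these comparisons have slack. An additive error of $\tau/10$ in (4) and of $\Delta/10$ in the refit changes only the constants. Standard convex optimization therefore gives a running time polynomial in $N$ and $M$, with an absolute exponent.
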